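\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand\M{\ensuremath{\mathcal{M}}}
\newcommand\Mhat{\ensuremath{\hat{\mathcal{M}}}}
\newcommand\U{\ensuremath{\mathcal{U}}}
\newcommand\cg[2]{\{#1 \mid #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Simplest Form Theorem\\for Mis\`ere Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Siegel has shown that, modulo any mis\`ere universe~$\U$, every partizan game has a unique simplest form among the \emph{augmented games}, whose positions may carry ``tombstones.'' We give a short, self-contained proof. It rests on the observation that the value of $G$ is decided by those sums $G+X$ in which the first player has no winning move in~$X$. One pair of set inclusions then justifies every reduction. The proof needs no adjoints, no recursive comparison theorem, and no separate treatment of options that reverse through an end.

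We also give a short proof that simplest forms respect addition, and we recover their computability, in particular for dead-ending universes with computable ends.
\end{abstract}

\section{Introduction}

In normal play, a short partizan game is brought to its unique simplest form by eliminating dominated options and bypassing reversible ones~\cite{Con01}. In mis\`ere play one usually works modulo a restricted set of games, and the second operation then becomes delicate. Let $\M$ be the set of all short partizan games, and let $o(G)$ be the mis\`ere outcome of~$G$. For $\U \subset \M$, write
\[
G \geq_\U H \quad\text{if}\quad o(G+X) \geq o(H+X) \text{ for all } X \in \U,
\]
and write $G \equiv_\U H$ if the inequality holds in both directions. The sets of interest are the following.

\begin{definition}[Larsson--Nowakowski--Santos \cite{LNS25}]
A \textbf{universe} is a nonempty set $\U \subset \M$ that is closed under taking options, sums and conjugates, and that is \textbf{dicotically closed}: $\cg{\mathcal{Y}}{\mathcal{X}} \in \U$ whenever $\mathcal{Y}$ and $\mathcal{X}$ are nonempty finite subsets of~\U.
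\end{definition}

Every universe contains $0$ and $* = \cg00$. The trouble with bypassing is visible already in the smallest universe, the dicots. There the Left option $*$ of $\cg{0,*}{*}$ reverses through~$0$, yet it is Left's only winning move, so it cannot just be dropped. Siegel~\cite{Sie25} resolved this by letting such an option leave a marker behind. Games with these markers are called \emph{augmented}, and an augmented game is \emph{reduced} if no simplification applies anywhere in it. (The definitions are in Section~\ref{section:preliminaries}.) His result is as follows.

\begin{theorem}[Siegel \cite{Sie25}]
\label{theorem:main}
Let $\U$ be any universe.
\begin{enumerate}
\item[(a)] Every augmented game $G$ is equivalent modulo $\U$ to exactly one reduced game $K(G)$, its \textbf{simplest form}. Every maximal sequence of reductions from $G$ ends at $K(G)$, and $K(G)$ has strictly fewer edges than any other augmented game equivalent to~$G$.
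\item[(b)] If $G,H \in \U$, then $K(G) + K(H) \equiv_\U G + H$.
\item[(c)] If $\geq_\U$ is computable, then so is $G \mapsto K(G)$.
\end{enumerate}
\end{theorem}

Part (a) is the Simplest Form Theorem proper, and (b) and (c) make it usable for calculation. Our purpose is to simplify the proof, which we do in two stages.
\begin{itemize}
\item Section~\ref{section:forms} proves (a). We attach to each game the set of $X \in \U$ for which Left wins $G+X$ moving first, and likewise for Right. Existence and uniqueness each follow from two short lemmas about these sets.
\item Section~\ref{section:sums} proves (b) by one further induction, and then~(c). The comparison theorem, which is the starting point of the original proof, appears there as a corollary.
\end{itemize}
No earlier result is used in the proofs. Section~\ref{section:further} records which closure properties are needed where.

\section{Background and Preliminaries}
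\label{section:preliminaries}

We use the notation of~\cite{Sie13}; thus $G \cong H$ means that $G$ and $H$ are identical. Every definition and statement has a mirror image, obtained by exchanging Left and Right, which we take as read. Fix a universe~$\U$. From now on we write $\geq$ and $\equiv$ for $\geq_\U$ and~$\equiv_\U$.

\subsection*{Augmented Games}

The definitions here are those of \cite[Section~5]{Sie25}. An \textbf{augmented game} $G$ has finitely many \textbf{ordinary} options $G^L$ and~$G^R$, which are augmented games constructed earlier. In addition it may have a \textbf{tombstone} $\Sigma^L$ among its Left options, and a tombstone $\Sigma^R$ among its Right options. Nobody can move to a tombstone, and $G^L$ and $G^R$ always denote ordinary options. The set of augmented games is $\Mhat$, and the members of $\M \subset \Mhat$ are called ordinary. The \textbf{subpositions} of $G$ are the games reachable from it by zero or more moves, and its \textbf{height} is the greatest length of a sequence of moves.

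A \textbf{Left end} has no Left options of either kind. A game is \textbf{Left end-like} if it is a Left end or has~$\Sigma^L$. Left wins $G$ moving first if and only if $G$ is Left end-like or she has a \textbf{winning move}, meaning a $G^L$ that Right does not win moving first. This defines $o(G)$.

The sum $G+H$ has the usual ordinary options. It has $\Sigma^L$ exactly when both summands are Left end-like and at least one has~$\Sigma^L$. Addition is commutative and associative, and
\[
G+H \text{ is Left end-like} \iff G \text{ and } H \text{ are both Left end-like}.
\]
The definitions of $\geq$ and $\equiv$ now apply to augmented games, with $X$ still ranging over~$\U$. We call $G$ \textbf{Left strong} if Left wins $G+X$ moving first for every Left end $X \in \U$. Left end-like games are Left strong.

\begin{definition}
\label{definition:reductions}
The \textbf{Left reductions} of $G \in \Mhat$ are the following.
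\begin{enumerate}
\item[(i)] \textbf{Elimination.} If an ordinary Left option $A$ satisfies $A \leq A'$ for a different ordinary Left option~$A'$, delete~$A$.
\item[(ii)] \textbf{Bypass.} If an ordinary Left option $A$ has an ordinary Right option $B \leq G$, replace $A$ by the ordinary Left options of~$B$, together with $\Sigma^L$ if $B$ is Left end-like.
\item[(iii)] \textbf{Erasure.} If $G$ has $\Sigma^L$ and is still Left strong without it, delete~$\Sigma^L$.
\end{enumerate}
A reduction may be made at any node of the game tree. A game is \textbf{reduced} if none of its subpositions admits a Left or Right reduction.
\end{definition}

These are Siegel's reductions, with his ordinary and atomic reversibility stated together as~(ii). Count each tombstone as one edge of the game tree. Then \emph{every reduction lowers the number of edges}. This is clear for (i) and~(iii), while a bypass removes at least two more edges than $B$ has and adds at most one more.

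\subsection*{Earlier Proofs}

Conway's theorem on impartial mis\`ere games~\cite{Con01} was extended to $\M$ by Siegel~\cite{Sie15}. Canonical forms were then found for the dicots~\cite{DRSS15} and the dead-ending games~\cite{LMNRS25}, and Larsson, Nowakowski, and Santos~\cite{LNS25} gave a recursive comparison theorem for all universes.

The proof in~\cite{Sie25} begins by extending that comparison theorem to~$\Mhat$. This uses an adjoint defined by four cases and a distinguishing game defined by four more. Each of four reductions is then checked against the comparison theorem in both directions. Addition is handled by expanding tombstones back into options, with a five-case analysis of sums. Later applications, such as the work of Davies and Yadav on invertibility~\cite{DY25}, quote these results, and we know of no other proof in this generality.

Several of our ingredients come from this tradition. The induction in Lemma~\ref{lemma:forced} is part of the easy half of the comparison theorem. Lemma~\ref{lemma:separation} is Siegel's criterion for ``downlinked'' games \cite[Lemma~5.10]{Sie25}, which descends from Conway's. The games $T$ that we build are pared-down versions of those in \cite[Lemmas 5.8 and~5.10]{Sie25}, and the nonemptiness in Lemma~\ref{lemma:sides} is the ``saturation'' of~\cite{LNS25}. Huntemann, Maciosowski, and Milley~\cite{HMM26} also do without adjoints, using integers instead, in the different setting of $\mathcal{P}$-free blocking games. The matching of options in the uniqueness argument is classical. What we add is the treatment of reductions in Lemma~\ref{lemma:reductions}, the case-free route to Lemma~\ref{lemma:separation}, and the proof of Lemma~\ref{lemma:outcomes} on sums.

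\section{Simplest Forms}
\label{section:forms}

For $G \in \Mhat$ we define three sets of games $X \in \U$, according to how Left fares moving first on $G+X$.
\begin{itemize}
\item $X \in W^L(G)$ if she \textbf{wins}.
\item $X \in I^L(G)$ if she can win \textbf{inside}~$G$: she has a winning move $G^L+X$, or $G+X$ is Left end-like.
\item $X \in F^L(G)$ if she is \textbf{forced} to win inside~$G$: she wins, but has no winning move $G+X^L$.
\end{itemize}
Thus $F^L(G) \subset I^L(G) \subset W^L(G)$, and $G \geq H$ means that $W^L(H) \subset W^L(G)$ and $W^R(G) \subset W^R(H)$. Explicitly,
\begin{equation}
\label{eq:inside}
I^L(G) = E^L(G) \cup \bigcup_{G^L} \big(\U \setminus W^R(G^L)\big),
\end{equation}
where $E^L(G)$ is the set of Left ends in $\U$ if $G$ is Left end-like, and is empty otherwise. So $I^L(G)$ depends only on the Left options of~$G$, and on the ordinary ones only up to equivalence. The same is true of Left strength: since Left cannot move in a Left end, $G$~is Left strong exactly when $I^L(G)$ contains every Left end of~$\U$.

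\subsection*{Reductions Preserve Value}

\begin{lemma}
\label{lemma:forced}
$G \geq H$ if and only if $F^L(H) \subset W^L(G)$ and $F^R(G) \subset W^R(H)$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, we show by induction on $X \in \U$ that $X \in W^L(H)$ implies $X \in W^L(G)$, and that $X \in W^R(G)$ implies $X \in W^R(H)$. By symmetry, consider the first. If $X \in F^L(H)$, the hypothesis applies. Otherwise some $X^L \notin W^R(H)$. By induction $X^L \notin W^R(G)$, so $G+X^L$ is a winning move from $G+X$.
\end{proof}

\begin{lemma}
\label{lemma:reductions}
If $G'$ is obtained from $G$ by a reduction, then $G' \equiv G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:forced} and $F \subset I \subset W$, any two games with $I^R(G') = I^R(G)$ are equivalent provided that
\begin{equation}
\label{eq:sandwich}
F^L(G) \subset I^L(G') \subset W^L(G).
\end{equation}
In particular, replacing an ordinary option by an equivalent one preserves value, since it changes neither $I^L$ nor~$I^R$. So it suffices to check \eqref{eq:sandwich} for a Left reduction at the root.

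Elimination and erasure leave $I^L$ unchanged, because each removes from \eqref{eq:inside} only a term that is contained in the union of the others.

A bypass of $A$ through $B$ replaces the term $\U \setminus W^R(A)$ of \eqref{eq:inside} by $I^L(B)$. Since $I^L(B) \subset W^L(B) \subset W^L(G)$, the second inclusion holds. For the first, let $X \in F^L(G)$ lie in the discarded term. Right's move from $A+X$ to $B+X$ loses, so $X \in W^L(B)$. Left has no winning move $G+X^L$, and $B \leq G$, so she has no winning move $B+X^L$. Hence $X \in I^L(B)$.
\end{proof}

\subsection*{Reduced Games Are Unique}

Let $T \in \U$ have a Right option, so that Right must move on $G+T$. Looking at his two kinds of move, we see:
\begin{equation}
\label{eq:reply}
\parbox{0.8\textwidth}{If every $T^R$ lies in $W^L(G)$, and for every $G^R$ some $T^L$ lies outside $W^R(G^R)$, then $T \notin W^R(G)$.}
\end{equation}

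\begin{lemma}
\label{lemma:sides}
$W^L(G)$ is nonempty, and it is exactly the set of Right options of games in $\U \setminus W^R(G)$.
\end{lemma}

\begin{proof}
By induction on $G$, the set $\U \setminus W^R(A)$ is nonempty for every ordinary option $A$ of~$G$. So $W^L(G)$ is nonempty if there is a~$G^L$; and if there is none, then $0 \in W^L(G)$.

If $T \in \U \setminus W^R(G)$, then every $T^R \in W^L(G)$. Conversely, let $X \in W^L(G)$. For each $G^R$ choose a game in $\U \setminus W^R(G^R)$, and call the chosen games $Z_1,\dots,Z_k$. Then $T = \cg{0,Z_1,\dots,Z_k}{X}$ lies in~$\U$, and $T \notin W^R(G)$ by~\eqref{eq:reply}.
\end{proof}

By this lemma and its mirror image, each of the inclusions $W^L(H) \subset W^L(G)$ and $W^R(G) \subset W^R(H)$ implies the other. So \emph{either one alone gives $G \geq H$}.

\begin{lemma}
\label{lemma:separation}
$W^L(G) \cup W^R(H) = \U$ if and only if some $G^L \geq H$ or some $H^R \leq G$.
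\end{lemma}

\begin{proof}
If $G^L \geq H$, then $\U \setminus W^R(H) \subset \U \setminus W^R(G^L) \subset W^L(G)$. The case $H^R \leq G$ is symmetric.

Suppose there is no such option. Then no $W^L(G^L)$ contains the nonempty set $W^L(H)$, so we can choose a nonempty finite $\mathcal{X} \subset W^L(H)$ contained in no $W^L(G^L)$. Likewise, choose a nonempty finite $\mathcal{Y} \subset W^R(G)$ contained in no $W^R(H^R)$. Put $T = \cg{\mathcal{Y}}{\mathcal{X}} \in \U$. Then $T \notin W^R(H)$ by~\eqref{eq:reply}, and $T \notin W^L(G)$ by its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(a)]
We first show that equivalent reduced games $G$ and $H$ are identical, by induction on the sum of their heights. Let $A$ be an ordinary Left option of~$G$. Then $\U \setminus W^R(A) \subset W^L(G) = W^L(H)$. Since $A$ cannot be bypassed, no $A^R \leq H$, so Lemma~\ref{lemma:separation} gives an $H^L \geq A$. In the same way there is a $G^L \geq H^L$. Since $A$ cannot be eliminated, this $G^L$ is~$A$. Hence $A \equiv H^L$, and $A \cong H^L$ by induction. By symmetry, $G$~and $H$ have the same ordinary options.

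Suppose one of them, say~$G$, has $\Sigma^L$ and the other does not. Then $G$ is Left strong, and therefore so is~$H$. Deleting $\Sigma^L$ from $G$ leaves exactly the Left options of~$H$, so it is an erasure, a contradiction. The same goes for~$\Sigma^R$, and $G \cong H$.

Now let $G$ be arbitrary. Reductions preserve value and lower the number of edges. So a maximal sequence of them, starting from any $H \equiv G$, ends at a reduced game equivalent to~$G$. There is only one such game, $K(G)$, and it has fewer edges than $H$ unless $H \cong K(G)$.
\end{proof}

\section{Sums and Computation}
\label{section:sums}

\subsection*{Sums of Simplest Forms}

Equivalence is tested only against games in~$\U$, and a simplest form may lie outside~$\U$. So part~(b) needs an argument. It uses just two properties of simplest forms.

\begin{definition}
An augmented game is \textbf{anchored} if each of its subpositions $Y$ satisfies:
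\begin{enumerate}
\item[(i)] $Y$ is equivalent to some game $\dot Y \in \U$;
\item[(ii)] if $Y$ is Left end-like, then $Y \geq E$ for some Left end $E \in \U$; and if $Y$ is Right end-like, then $Y \leq E$ for some Right end $E \in \U$.
\end{enumerate}
\end{definition}

Games in $\U$ are anchored. Moreover, reductions take anchored games to anchored games. Indeed, by Lemma~\ref{lemma:reductions} each subposition after a reduction is equivalent to the subposition it came from. A subposition $Y$ can newly become Left end-like only by a bypass through a Left end-like~$B$, and then $Y \geq B \geq E$ for some Left end $E \in \U$. Thus $K(G)$ is anchored for all $G \in \U$.

If $Y$ is anchored and $B \leq C$ are in~$\U$, then
\begin{equation}
\label{eq:monotone}
o(Y+B) = o(\dot Y+B) \leq o(\dot Y+C) = o(Y+C).
\end{equation}

\begin{lemma}
\label{lemma:outcomes}
If $G$ and $H$ are anchored, then $o(G+H) = o(\dot G + \dot H)$.
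\end{lemma}

\begin{proof}
Note that $G+\dot H$, $\dot G+\dot H$ and $\dot G+H$ all have the same outcome. By symmetry, let Left move first. By induction on the sum of the heights,
\[
o(G^L+H) = o(G^L+\dot H) \quad\text{and}\quad o(G+H^L) = o(\dot G+H^L).
\]
So if she has a winning move on $G+H$, she has one on $G+\dot H$ or on $\dot G+H$, and we are done. Assume she has none. We must show that she wins $G+\dot H$ if and only if $G$ and $H$ are both Left end-like.

If they are, take a Left end $E \in \U$ with $E \leq H$. She wins the Left end-like game $G+E$, so she wins $G+\dot H$ by~\eqref{eq:monotone}.

Conversely, suppose she wins $G+\dot H$. Choose $B \in \U$ of least height such that $B \leq H$ and she wins $G+B$ moving first. She has no winning move $G^L+B$, since $o(G^L+B) \leq o(G^L+\dot H) = o(G^L+H)$ by~\eqref{eq:monotone}. Suppose $G+B^L$ is a winning move. As $\U \setminus W^R(B^L) \subset W^L(B) \subset W^L(H)$, Lemma~\ref{lemma:separation} gives an $H^L \geq B^L$ or a $B^{LR} \leq H$. In the first case
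\[
o(G+B^L) = o(\dot G+B^L) \leq o(\dot G+H^L) = o(G+H^L),
\]
so $G+H^L$ is a winning move, contrary to assumption. In the second, she wins $G+B^{LR}$ moving first, contrary to the choice of~$B$. So she wins $G+B$ without a winning move, and $G$ is Left end-like. She also wins $\dot G+H$, so the same argument shows that $H$ is Left end-like.
\end{proof}

\begin{theorem}
\label{theorem:sums}
If $G$ and $H$ are anchored, then $G+H \equiv \dot G+\dot H$.
\end{theorem}

\begin{proof}
Let $X \in \U$. A subposition of $H+X$ has the form $Y+X'$, with $Y$ a subposition of $H$ and $X' \in \U$. Because $\U$ is closed under sums, $Y+X' \equiv \dot Y+X' \in \U$. If $Y+X'$ is Left end-like, then $Y \geq E$ for a Left end $E \in \U$, and $Y+X'$ is at least the Left end $E+X' \in \U$. So $H+X$ is anchored, and Lemma~\ref{lemma:outcomes} gives $o(G+H+X) = o(\dot G+\dot H+X)$.
\end{proof}

Applied to $K(G)$ and $K(H)$, this proves Theorem~\ref{theorem:main}(b). It also shows that sums of anchored games are anchored, since $Y+Y' \equiv \dot Y+\dot Y' \geq E+E'$ whenever $Y \geq E$ and $Y' \geq E'$ with $E,E' \in \U$. Finally it gives the congruence rule, as in \cite[Theorem~5.23]{Sie25}: if $G,H,J$ are anchored and $G \equiv H$, then
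\[
G+J \equiv \dot G+\dot J \equiv H+J.
\]

\subsection*{Computing Simplest Forms}

\begin{corollary}[cf.~\cite{LNS25} and {\cite[Theorem~5.5]{Sie25}}]
\label{corollary:comparison}
For $G,H \in \Mhat$, we have $G \geq H$ if and only if:
\begin{enumerate}
\item[(a)] for each $H^L$, some $G^L \geq H^L$ or some $H^{LR} \leq G$;
\item[(b)] for each $G^R$, some $H^R \leq G^R$ or some $G^{RL} \geq H$;
\item[(c)] $G$ is Left strong if $H$ is Left end-like;
\item[(d)] $H$ is Right strong if $G$ is Right end-like.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:forced}, $G \geq H$ if and only if $I^L(H) \subset W^L(G)$ and $I^R(G) \subset W^R(H)$. Expand both by \eqref{eq:inside} and apply Lemma~\ref{lemma:separation} to each option.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(c)]
Apply reductions for as long as possible, remembering for each node the equivalent subposition of $G$ that it came from. Eliminations and bypasses are then detected by comparing subpositions of~$G$.

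A tombstone $\Sigma^L$ with no ordinary Left option beside it can always be erased. Otherwise, let $A_1,\dots,A_k$ be subpositions of $G$ equivalent to the ordinary Left options beside it. The tombstone can be erased exactly when $D = \cg{A_1,\dots,A_k}{*}$ is Left strong. By Corollary~\ref{corollary:comparison} this holds exactly when $D \geq 0$. (The same device occurs in \cite[Theorem~4.6]{Sie25}.)
\end{proof}

If $G$ is ordinary, this procedure compares only ordinary games; if $G \in \U$, it compares only games in~$\U$.

For completeness we add Siegel's application, with his truncation argument \cite[Section~4]{Sie25}. Call $\U$ \textbf{dead-ending} if every subposition of a Left end in $\U$ is again a Left end. Let $\tau_n(X)$ be the game tree of $X$ cut off at depth~$n$. Let $T_n(\U)$ be the set of $\geq_\M$-minimal members of the finite set $\{\tau_n(X) : X \in \U \text{ a Left end}\}$.

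\begin{corollary}[Siegel]
If $\U$ is dead-ending and $n \mapsto T_n(\U)$ is computable, then comparison and simplest forms modulo $\U$ are computable for all games in~$\M$.
\end{corollary}

\begin{proof}
Let $G \in \M$ have height~$n$, and let Left move first on $G+X$, where $X \in \U$ is a Left end. She can move only in~$G$, so at most $n$ times. Hence at each of Right's turns he has made fewer than $n$ moves in~$X$, and the play is the same as on $G+\tau_n(X)$. So $G$ is Left strong if and only if she wins $G+Y$ moving first for all $Y \in T_n(\U)$. Right strength is decided by conjugating. Corollary~\ref{corollary:comparison} now decides $\geq$ on $\M$ recursively, and the procedure above finds~$K(G)$.
\end{proof}

\section{How Far Does This Go?}
\label{section:further}

Section~\ref{section:forms} uses neither closure under sums nor closure under conjugates, since its appeals to symmetry only exchange the names of the players. So Theorem~\ref{theorem:main}(a) holds modulo every nonempty set of games that is closed under taking options and dicotically closed.

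Dicotic closure is itself used only to place the games $T$ of Lemmas \ref{lemma:sides} and~\ref{lemma:separation} in~$\U$. An equivalent reduced form therefore exists modulo any set that is closed under taking options, and only its uniqueness is in question. Huntemann, Maciosowski, and Milley~\cite{HMM26} obtain canonical forms modulo certain sets that are not dicotically closed. We do not know a general description of the sets for which the reductions of Definition~\ref{definition:reductions} lead to a unique form.

\end{document}
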